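\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\addr}{\mathsf{addr}}
\newcommand{\fault}{\mathsf{fault}}
\newcommand{\DFS}{\mathsf{DFS}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\title{Connectivity Labels for Edge and Vertex Faults\\via Local Search and Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fault tolerant connectivity labeling of a graph $G$ lets one tell whether $s$ can reach $t$ in $G-F$ from the labels of $s$, $t$, and the at most $f$ elements of $F$. Long, Pettie, and Saranurak~\cite{LPS25} used expander hierarchies to construct deterministic labels of $\tilde O(\sqrt f)$ bits for edge faults and $O(f^4\log^{7.5}n)$ bits for vertex faults. We prove stronger forms of both theorems by short, self-contained arguments.
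\begin{description}
\item[Deterministic Edge Faults.] We construct $O(\log^2 n)$-bit labels in polynomial time. This bound was recently derived in~\cite{LPS26} from a cycle basis of congestion $O(\log n)$, computed by multiplicative weights followed by derandomized swap rounding. We show that both stages can be dropped: it is enough to exchange one basis cycle at a time.
\item[Deterministic Vertex Faults.] We construct $O(f^4\log^3 n)$-bit labels in polynomial time by repeatedly halving the number of vertices. The proof uses no expanders, Steiner trees, Euler tours, or sketches.
\end{description}
\end{abstract}

\section{Introduction}

In a \emph{labeling scheme}, a graph is preprocessed into short strings attached to its vertices and edges, and is then discarded. A query sees only the strings of the objects it mentions. Adjacency labels and ancestry labels for trees~\cite{KNR92} are the classical examples.

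\paragraph{Labeling Schemes under Faults.}
In the fault tolerant model of Courcelle and Twigg~\cite{CT07}, a query also mentions a set $F$ of at most $f$ failed edges or vertices. The connectivity query $\ang{s,t,F}$ asks whether $G-F$ has an $s$-$t$ path. For edge faults in general graphs, the first schemes were the randomized ones of Dory and Parter~\cite{DP21}, and the first deterministic polynomial-time construction was by Izumi, Emek, Wadayama, and Masuzawa~\cite{IEWM23}. For vertex faults, labels of length $\poly(f,\log n)$ are due to Parter, Petruschka, and Pettie~\cite{PPP24}.

Long, Pettie, and Saranurak~\cite{LPS25} improved both deterministic bounds. Their main theorem~\cite[Theorem 2.1]{LPS25} handles edge faults with $\log n$-bit vertex labels and
\begin{equation}\label{eq:old}
O\big(\sqrt{f/\phi}\,\log(f/\phi)\log^2 n\big)
\end{equation}
bits per edge, where $\phi=1/2$ if exponential construction time is allowed and $\phi=\Omega(1/\sqrt{\log n})$ in polynomial time. Its companion~\cite[Theorem 3.1]{LPS25} handles vertex faults with $O(f^4\phi^{-1}\log^7 n)$ bits and $\poly(f,\log n)$ query time, where now $\phi=1$ or $\phi=\Omega(1/\sqrt{\log n})$, respectively.

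Both bounds were improved this year. Knauer~\cite{Kna26} showed that every graph has a cycle basis that uses each edge $O(\log n)$ times. Long, Pettie, and Saranurak~\cite{LPS26} made his proof algorithmic and deduced $O(\log^2 n)$-bit labels for edge faults. Theirs is the simplest earlier proof of (\ref{eq:old}) that we know. Long~\cite{Lon26} obtained $\tilde O(f^2)$ bits for vertex faults by refining the expander approach. Table~\ref{tab} collects these results.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\multicolumn{3}{l}{\textbf{\textsf{Edge Faults}}}\\\hline
\textsf{Reference} & \textsf{Label Size (Bits)} & \textsf{Tools}\\\hline
\cite{IEWM23} & $\tilde O(f^2)$ & deterministic cut sketches\\\hline
\cite{LPS25} & $O(\sqrt f\log^{2.25}n\log(f\log n))$ & expander hierarchy, Reed--Solomon codes\\\hline
\cite{LPS26} & $O(\log^2 n)$ & Rizzi's lemma, multiplicative weights, swap rounding\\\hline
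\textbf{new proof} & $O(\log^2 n)$ & Rizzi's lemma, local search\\\hline
\multicolumn{3}{l}{}\\
\multicolumn{3}{l}{\textbf{\textsf{Vertex Faults}}}\\\hline
\cite{PPP24} & $O(f^7\log^{13}n)$ & low-degree hierarchy, deterministic cut sketches\\\hline
\cite{LPS25} & $O(f^4\log^{7.5}n)$ & expander hierarchy, Steiner trees, sparsified shortcuts\\\hline
\cite{Lon26} & $\tilde O(f^2)$ & expander hierarchy, Steiner trees, sparsified shortcuts\\\hline
\textbf{new proof} & $O(f^4\log^3 n)$ & halving by contraction and deletion\\\hline
\end{tabular}
\caption{\label{tab}Connectivity labels with deterministic polynomial-time constructions.}
\end{table}

\paragraph{Our Results.}
We prove two theorems, independently of each other.
\begin{enumerate}
\item For any number of edge faults, $\ceil{\log n}$ bits per vertex and $O(\log^2 n)$ bits per edge suffice, with polynomial construction time (Theorem~\ref{thm:edge}). Since $f/\phi\ge2$ in (\ref{eq:old}), this implies both cases of \cite[Theorem 2.1]{LPS25} for every $f$. The bound is that of~\cite{LPS26}, and our contribution is the simpler proof.
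\item For $f$ vertex faults, $O(f^4\log^3 n)$ bits suffice, with polynomial construction time (Theorem~\ref{thm:vertex}). This implies both cases of \cite[Theorem 3.1]{LPS25}. It does not match the dependence on $f$ in~\cite{Lon26}.
\end{enumerate}
The only subroutines we take for granted are graph search, Gaussian elimination, and, for vertex faults, maximum flow. We do not revisit the randomized schemes or the lower bound of~\cite{LPS25}.

\paragraph{Related Work: Sparse Cycle Bases.}
Rizzi~\cite{Riz09} showed that, for any edge weights, some cycle basis uses an edge $O(\log n)$ times on weighted average. Freedman and Hastings~\cite{FH21} bounded the maximum use by $O(\log^2 n)$. The existing proofs of the $O(\log n)$ bound on the maximum have two stages. The first finds a convex combination of bases that is good for all edges at once, by linear programming duality or the Freedman--Hastings random process in~\cite{Kna26}, and by multiplicative weights in~\cite{LPS26}. The second converts this point of a matroid base polytope into one basis by swap rounding~\cite{CVZ10}, which is analyzed by Chernoff bounds in~\cite{Kna26} and by a pessimistic estimator in~\cite{LPS26}.

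\paragraph{Our Techniques.}
For edge faults we keep the labels of~\cite{LPS26}, which build on~\cite{DP21}, and we keep Rizzi's lemma, whose short proof is included. The new step is Lemma~\ref{lem:exchange}, which replaces both stages above. Give weight $2^j$ to an edge that the current basis uses $j$ times. A congested basis is much heavier under its own weights than Rizzi's basis, so trading one of its cycles for one of Rizzi's lowers the total edge weight. No fractional solution arises, so nothing has to be rounded or derandomized. Local search with an exponential potential is an old device, used for instance for low-degree spanning trees~\cite{FR94}. Our potential is the value that the estimator of~\cite{LPS26} takes on a single basis.

For vertex faults we contract clusters with few edges and then delete vertices whose neighbors cannot be separated from one another. The idea that these two operations shrink a graph comes from Bodlaender's treewidth algorithm~\cite{Bod96}. We count the remaining vertices with a sampling argument that Bodwin and Patel~\cite{BP19} used for fault tolerant spanners. Replacing a piece of the graph by a clique on its neighbors, and remembering $f+1$ of those neighbors, are familiar from~\cite{DP20,PPP24}. To our knowledge the resulting recursive labeling is new.

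\paragraph{Conventions.}
The input graph is simple and undirected, with $n\ge2$ vertices and $m$ edges. Logarithms are in base $2$.

\section{Deterministic Edge Fault Connectivity Labels}\label{sec:edge}

As in~\cite{LPS25,LPS26}, where the labels are built on a spanning tree, the graph in this section is connected.\footnote{Otherwise, label each component separately and add the identifier of the component to every label. Some extra bits in the vertex labels are then unavoidable. The vertices of a forest need distinct labels, so with exactly $\log n$ bits every string is used, and queries with $F=\emptyset$ could not tell a path from an edgeless graph.}

\begin{theorem}\label{thm:edge}
Given a connected graph $G=(V,E)$, a deterministic polynomial-time algorithm computes labels $L_V:V\to\{0,1\}^{\ceil{\log n}}$ and $L_E:E\to\{0,1\}^{O(\log^2 n)}$ with the following property. For all $s,t\in V$ and $F\subseteq E$, the labels $L_V(s)$, $L_V(t)$, and $\{L_E(e)\mid e\in F\}$ determine, in $\poly(|F|,\log n)$ time, whether $s$ and $t$ are connected in $G-F$.
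\end{theorem}

An edge set is \emph{even} if every vertex has even degree in it, where a loop counts twice. The even sets form a vector space over $\mathbb F_2$ under symmetric difference $\oplus$, and a \emph{cycle basis} is a basis of this space. For edge weights $w$ and an edge set $C$, write $w(C)=\sum_{e\in C}w(e)$. Throughout the section,
\[
\lambda=2\ceil{\log n}.
\]
Section~\ref{sec:light} finds a cycle basis of small total weight, Section~\ref{sec:local} finds one that uses every edge rarely, and Section~\ref{sec:edgelabels} turns the latter into labels.

\subsection{First Tool: Light Cycle Bases}\label{sec:light}

\begin{lemma}[Rizzi~\cite{Riz09}; see also~\cite{KLM09}]\label{lem:rizzi}
Given a multigraph with at most $n$ vertices, edge set $E$, and nonnegative integer weights $w$, we can compute in polynomial time a cycle basis $D_1,\dots,D_r$ with $\sum_i w(D_i)\le\lambda\, w(E)$.
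\end{lemma}

\begin{proof}
We recurse on the number of edges, ignoring isolated vertices. With no edges the basis is empty. If a vertex has degree one, delete its edge, which is in no even set. If a vertex has degree two and no loop, replace its two edges by one edge (possibly a loop) carrying their total weight. An even set contains both edges or neither, so the space and its weights are unchanged.

Otherwise there is a loop or all degrees are at least three. In both cases a shortest cycle $D$ has at most $\lambda$ edges: if not, a breadth-first search to depth $\lambda/2$ would branch at every step and reach more than $2^{\lambda/2}\ge n$ distinct vertices. Let $e$ be a heaviest edge of $D$, so that $w(D)\le\lambda w(e)$. Delete $e$, recursively find a basis of weight at most $\lambda(w(E)-w(e))$, and add $D$ to it. The result is a basis, because $D$ is its only member containing $e$, and adding $D$ to an even set that contains $e$ gives one that does not.
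\end{proof}

\subsection{Second Tool: Local Search}\label{sec:local}

For a cycle basis $\cB$, let $\load_\cB(e)$ be the number of members of $\cB$ that contain $e$, and define
\[
\Phi(\cB)=\sum_{e\in E}2^{\load_\cB(e)}.
\]

\begin{theorem}[Cf.~\cite{Kna26,LPS26}]\label{thm:basis}
A cycle basis of $G$ in which every load is at most $6\ceil{\log n}+1$ can be computed in deterministic polynomial time.
\end{theorem}

The algorithm applies the next lemma for as long as it can.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\cB=\{C_1,\dots,C_r\}$ be a cycle basis with $\Phi(\cB)>m\,2^{2\lambda+2}$. In polynomial time we can replace one member of $\cB$ to obtain a cycle basis $\cB'$ with $\Phi(\cB')\le(1-1/r)\,\Phi(\cB)$.
\end{lemma}

\begin{proof}
Let $w(e)=2^{\load_\cB(e)}$ and $W=w(E)=\Phi(\cB)$. By convexity of $x\log x$,
\[
\sum_i w(C_i)=\sum_e w(e)\log w(e)\ \ge\ W\log(W/m)\ >\ (2\lambda+2)W.
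\]
Lemma~\ref{lem:rizzi} gives a basis $D_1,\dots,D_r$ with $\sum_i w(D_i)\le\lambda W$. The matrix expressing this basis in terms of $\cB$ is invertible, so some term in the permutation expansion of its determinant is nonzero. After renumbering, therefore, each $C_i$ occurs in the expression for $D_i$, which means that replacing $C_i$ by $D_i$ in $\cB$ gives a basis.\footnote{This is the linear case of Brualdi's exchange bijection~\cite{Bru69}.}

Removing $C_i$ halves the weights of its edges and lowers $\Phi$ by $w(C_i)/2$. Inserting $D_i$ then doubles the current weights of its edges and raises $\Phi$ by at most $w(D_i)$. Since
\[
\sum_i\Big(\frac{w(C_i)}2-w(D_i)\Big)>(\lambda+1)W-\lambda W=W,
\]
one of these $r$ replacements lowers $\Phi$ by at least $W/r$. To find such a replacement, try all pairs $(C_i,D_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Start from any cycle basis, of size $r\le m$, and apply Lemma~\ref{lem:exchange} while $\Phi>m\,2^{2\lambda+2}$. Every basis has $m\le\Phi\le m2^r$, and any $r$ exchanges at least halve $\Phi$. So there are at most $r^2$ exchanges, and all numbers have $O(m)$ bits. At the end, every load is at most $\log\Phi\le\log m+2\lambda+2\le6\ceil{\log n}+1$, as $m\le n^2/2$.
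\end{proof}

\subsection{An \texorpdfstring{$O(\log^2 n)$}{O(log2 n)}-Bit Labeling Scheme}\label{sec:edgelabels}

Let $C_1,\dots,C_r$ be the basis of Theorem~\ref{thm:basis}. Take a rooted spanning tree $T$, and let $\DFS(v)\in\{0,\dots,n-1\}$ be the preorder number of $v$. The following labels are those of~\cite{LPS26}.

\begin{definition}[Edge Fault Labels]
Set $L_V(v)=\DFS(v)$. The label $L_E(e)$ consists of an identifier of $e$ and
\begin{enumerate}
\item the indices $i$ for which $e\in C_i$;
\item the interval $I(e)$ of preorder numbers of the vertices below $e$ in $T$, with $I(e)=\emptyset$ if $e\notin T$.
\end{enumerate}
\end{definition}

An edge label holds $O(\log n)$ numbers of $O(\log n)$ bits each.

\paragraph{The Query Algorithm.}
Let $P$ be the edge set of the $s$-$t$ path in $T$. An edge $e$ is in $P$ if and only if $I(e)$ contains exactly one of $\DFS(s)$ and $\DFS(t)$. The labels thus reveal $P\cap F$, as well as all $O(|F|\log n)$ nonempty sets $C_i\cap F$. We test the condition of the next lemma by Gaussian elimination. It is the dual form of the cut test of~\cite{DP21}.

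\begin{lemma}[Correctness]\label{lem:span}
The vertices $s$ and $t$ are connected in $G-F$ if and only if $P\cap F$ lies in the span $U$ of $C_1\cap F,\dots,C_r\cap F$.
\end{lemma}

\begin{proof}
Assume $s\ne t$, since otherwise both conditions hold. Note that $U=\{Z\cap F\mid Z\text{ is even}\}$. If an $s$-$t$ path $P'$ avoids $F$, then $Z=P\oplus P'$ is even and $Z\cap F=P\cap F$. Conversely, if $Z$ is even and $Z\cap F=P\cap F$, then $P\oplus Z$ avoids $F$, and its only vertices of odd degree are $s$ and $t$. Each component of $P\oplus Z$ has an even number of such vertices, so $s$ and $t$ lie in the same one.
\end{proof}

This completes the proof of Theorem~\ref{thm:edge}.

\begin{remark}
As in~\cite{LPS25}, the labels of $F$ alone describe all components of $G-F$. The intervals $I(e)$, $e\in F$, cut the preorder into at most $2|F|+1$ ranges, on each of which $p(v)=\{e\in F\mid\DFS(v)\in I(e)\}$ is constant. By Lemma~\ref{lem:span}, $s$ and $t$ are connected exactly when $p(s)\oplus p(t)\in U$. We can therefore group the ranges into components, and count the components, in $\poly(|F|,\log n)$ time. Each pair $s,t$ then costs two predecessor searches.
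\end{remark}

\section{Deterministic Vertex Fault Connectivity Labels}\label{sec:vertex}

In this section the graph need not be connected.

\begin{theorem}\label{thm:vertex}
Given a graph $G=(V,E)$ and an integer $f\ge1$, a deterministic polynomial-time algorithm computes labels $L_V:V\to\{0,1\}^{O(f^4\log^3 n)}$ with the following property. For all $s,t\in V$ and $F\subseteq V$ with $|F|\le f$, the labels of $F\cup\{s,t\}$ determine, in $\poly(f,\log n)$ time, whether $s$ and $t$ are connected in $G-F$.
\end{theorem}

Throughout the section,
\[
k=f+1\qquad\text{and}\qquad b=48k^3.
\]

\subsection{Overview}

We reduce $G$ to a graph $G'$ with at most half as many vertices, by contracting clusters and deleting some of the contracted nodes. A cluster that contains a fault counts as one fault in $G'$. This loses the paths through its surviving vertices, so the label of the fault lists the edges that touch the cluster in a sparse certificate of $G$.

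The difficulty is that a query vertex may belong to a deleted node. It must then move to a surviving neighbor, and storing the labels of $k$ candidates would multiply the label length by $k$ at every level. We avoid this by deleting only nodes whose neighbors can safely be made a clique, and by asking queries about \emph{cliques} instead of vertices. One clique of $G$ is always represented by one clique of $G'$, so the recursion does not branch.

\subsection{The Structure}

Two distinct vertices $u,v$ are \emph{inseparable} in a graph $H$ if they are connected in $H-S$ for every set $S$ of at most $f$ other vertices. This can be tested by a maximum flow computation. The definition gives the following at once.

\begin{observation}\label{obs:safe}
Adding edges between inseparable pairs of $H$ does not change the vertex sets of the components of $H-F$, for any $F\subseteq V(H)$ with $|F|\le f$.
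\end{observation}

We need one counting lemma, which we apply with $j=1$ and $j=2$.

\begin{lemma}[Cf.~\cite{BP19}]\label{lem:count}
Let $\cP$ be a family of paths, each having $j\ge1$ edges and both ends in a set $R$. Suppose that for each $P\in\cP$ some set $S_P$ of at most $f$ vertices, disjoint from $P$, meets every path that joins the ends of $P$ in the union of $\cP\setminus\{P\}$. Then $|\cP|\le3k^j|R|$.
\end{lemma}

\begin{proof}
Sample every vertex independently with probability $1/k$. Call $P$ \emph{good} if all of its vertices are sampled and no vertex of $S_P$ is. This has probability at least $k^{-(j+1)}(1-1/k)^{k-1}\ge k^{-(j+1)}/3$. Regard each good path as an edge between its ends. These edges form a forest on the sampled vertices of $R$: if $P$ were on a cycle, the other good paths of that cycle would join the ends of $P$ and avoid $S_P$. Taking expectations, $|\cP|\,k^{-(j+1)}/3\le|R|/k$.
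\end{proof}

\paragraph{The Reduced Graph.}
We obtain $G'$ from $G$ in three deterministic polynomial-time steps.
\begin{enumerate}
\item \textbf{Sparsify.} Start with $\tilde G=G$. While the ends of some edge $e$ of $\tilde G$ are inseparable in $\tilde G-e$, delete $e$ from $\tilde G$. By Observation~\ref{obs:safe}, $\tilde G-F$ and $G-F$ have the same components whenever $|F|\le f$. (The certificate of Nagamochi and Ibaraki~\cite{NI92} would also do.)

\item \textbf{Contract.} Call a vertex set \emph{light} if its degrees in $\tilde G$ sum to at most $b$, and \emph{heavy} otherwise. Start with singleton \emph{clusters}. While an edge of $G$ joins two light clusters, merge them. Let $H$ be the simple graph obtained from $G$ by contracting each cluster to a \emph{node}, and let $\pi(v)$ be the node containing $v$. Every cluster is connected in $G$, every cluster with more than one vertex touches at most $2b$ edges of $\tilde G$, and no two light nodes are adjacent in $H$.

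\item \textbf{Delete.} Call a light node $x$ \emph{redundant} if its neighbors $N_H(x)$ are pairwise inseparable in $H$. Form $H^+$ from $H$ by making $N_H(x)$ a clique for every redundant $x$. All new edges join heavy nodes. Let $G'$ be $H^+$ without the redundant nodes.
\end{enumerate}

\begin{lemma}[Halving]\label{lem:half}
$|V(G')|\le|V(G)|/2$.
\end{lemma}

\begin{proof}
When Step 1 ends, the edges of $\tilde G$ satisfy Lemma~\ref{lem:count} with $j=1$, so there are at most $3k|V(G)|$ of them. Hence the set $R$ of heavy nodes has $|R|\le6k|V(G)|/b$.

For each light node $x$ that is not redundant, choose two neighbors $u,v\in R$ and a set $S$ of at most $f$ other nodes that separates them in $H$. Let $P_x=(u,x,v)$. No other chosen path contains $x$, so these paths satisfy Lemma~\ref{lem:count} with $j=2$ and $S_{P_x}=S\setminus\{x\}$. Therefore
\[
|V(G')|\le|R|+3k^2|R|\le4k^2\cdot 6k|V(G)|/b=|V(G)|/2.\qedhere
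\]
\end{proof}

\subsection{The Strategy for Handling Queries}

Cliques may be empty. Two cliques are \emph{connected in $G-F$} if some path of $G-F$, possibly a single vertex, starts in one and ends in the other. The surviving vertices of a clique all lie in one component, so any one of them can stand for the clique.

If $Q$ is a clique of $G$, then $\pi(Q)$ is a clique of $H$ and contains at most one light node. Define
\[
Q'=\begin{cases}N_H(x)&\text{if $\pi(Q)$ contains a redundant node $x$,}\\ \pi(Q)&\text{otherwise.}\end{cases}
\]
In both cases $Q'$ is a clique of $G'$, and it does not depend on the faults. For a fault set $F$ with $|F|\le f$, let $B=\pi^{-1}(\pi(F))$ be the union of the clusters that contain a fault, and let $F'=\pi(F)\cap V(G')$.

\begin{lemma}\label{lem:lift}
Let $Q_1,Q_2$ be cliques of $G$, and let $u_i\in Q_i\setminus B$ for $i=1,2$. Then $u_1$ and $u_2$ are connected in $G-B$ if and only if $\pi(u_1)=\pi(u_2)$ or the cliques $Q_1',Q_2'$ are connected in $G'-F'$.
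\end{lemma}

\begin{proof}
Let $x_i=\pi(u_i)$. Clusters are connected, so $u_1,u_2$ are connected in $G-B$ exactly when $x_1,x_2$ are connected in $H-\pi(F)$, or equivalently, by Observation~\ref{obs:safe}, in $H^+-\pi(F)$. We may thus assume $x_1\ne x_2$. If $x_i$ is redundant then $Q_i'=N_H(x_i)$, and otherwise $x_i\in Q_i'$.

In both cases every node of $Q_i'$ is equal or adjacent to $x_i$ in $H^+$. So a path from $Q_1'$ to $Q_2'$ in $G'-F'$ extends to a walk from $x_1$ to $x_2$ in $H^+-\pi(F)$.

Conversely, take an $x_1$-$x_2$ path in $H^+-\pi(F)$ and skip its redundant nodes. No two of them are adjacent, and the neighbors of each form a clique. What remains is therefore a nonempty path of $G'-F'$, and it starts in $Q_1'$ and ends in $Q_2'$.
\end{proof}

\subsection{The Labeling Scheme}

By Lemma~\ref{lem:half}, the sequence $G,G',G'',\dots$ reaches the graph with no vertices after at most $\log n+1$ reductions. There all labels are empty. For each earlier graph, again written $G$, we define the labels in terms of those for $G'$.

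\begin{definition}[Vertex Fault Labels]\label{def:vertex}
The \emph{name} of $v\in V(G)$ consists of $O(\log n)$-bit identifiers of $v$ and $\pi(v)$. The \emph{address} $\addr_G(Q)$ of a clique $Q$ consists of the names of $\min\{k,|Q|\}$ vertices of $Q$, followed by $\addr_{G'}(Q')$. The \emph{fault label} $\fault_G(v)$ consists of the name of $v$ and
\begin{enumerate}
\item\label{it:edges} if the cluster of $v$ has more than one vertex, every edge $\{y,z\}$ of $\tilde G$ that touches this cluster, stored as the pair $\addr_G(\{y\}),\addr_G(\{z\})$;
\item\label{it:rec} if $\pi(v)$ is not redundant, $\fault_{G'}(\pi(v))$.
\end{enumerate}
For the input graph, $L_V(v)=(\addr_G(\{v\}),\fault_G(v))$.
\end{definition}

\paragraph{The Query Algorithm.}
The algorithm receives the fault labels of $F$ and a list of addresses of cliques. It decides, for every pair of listed cliques, whether they are connected in $G-F$. If $G$ has no vertices, no pair is. Otherwise it proceeds as follows.
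\begin{description}
\item[Q1.] Let $X$ be the set of edges that are stored in item~\ref{it:edges} of the fault labels and have no end in $F$. Append the addresses of their ends to the list.
\item[Q2.] For each listed clique $Q$, choose a vertex outside $F$ among the members of $Q$ named in its address, and call it a \emph{terminal}. If there is none, then $Q\subseteq F$ because $k>|F|$. Such a clique is connected to nothing and is discarded.
\item[Q3.] Make one recursive call for $G'$, with the fault labels of $F'$ from item~\ref{it:rec} and the addresses $\addr_{G'}(Q')$ of all listed $Q$. The names show which terminals lie in $B$ and which share a cluster. Use Lemma~\ref{lem:lift} to find all pairs of terminals outside $B$ that are connected in $G-B$.
\item[Q4.] Form the \emph{query graph} on the terminals, whose edges are these pairs and the edges of $X$. Report two cliques as connected if their terminals are connected in the query graph.
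\end{description}

\begin{lemma}[Correctness]\label{lem:correct}
If $|F|\le f$, all answers of the query algorithm are correct.
\end{lemma}

\begin{proof}
Since $|F'|\le f$, the recursive call is correct by induction. It remains to show that two terminals are connected in the query graph if and only if they are connected in $G-F$. Every edge of the query graph joins vertices that are connected in $G-F$, because $F\subseteq B$.

Conversely, two terminals connected in $G-F$ are joined by a path in $\tilde G-F$. A vertex of $B$ on this path shares its cluster with a failed vertex, so that cluster has more than one vertex. Hence every edge of the path that touches $B$ is in $X$. Removing the edges of $X$ splits the path into pieces whose ends are terminals. Each piece with at least one edge lies in $G-B$, so its ends are adjacent in the query graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
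To answer $\ang{s,t,F}$, run the algorithm on the cliques $\{s\}$ and $\{t\}$ and apply Lemma~\ref{lem:correct}. There is one call on each of the $O(\log n)$ levels, and each call adds at most $4bf$ addresses to the list, so the query time is $\poly(f,\log n)$.

An address holds at most $k$ names per level, for $O(f\log^2 n)$ bits. A fault label holds one name and at most $4b=O(f^3)$ addresses per level, for $O(f^4\log^3 n)$ bits. The construction needs addresses only for the single vertices of each level and for their successive images under $Q\mapsto Q'$, so it takes polynomial time.
\end{proof}

\section{Conclusion and Open Problems}

Both deterministic theorems of~\cite{LPS25} have elementary proofs, one by exchanging cycles in a basis and the other by halving the graph. The load bound of Theorem~\ref{thm:basis} is tight up to a constant factor on cubic graphs of logarithmic girth (see~\cite{Kna26}), so shorter edge labels cannot come from smaller loads alone.

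\begin{question}
Can deterministic labels of $o(\log^2 n)$ bits handle any number of edge faults?
\end{question}

In Theorem~\ref{thm:vertex}, a factor $f^3$ comes from the size of a cluster and a factor $f$ from the length of an address.

\begin{question}
Can the halving recursion be refined to match the $\tilde O(f^2)$ bound of~\cite{Lon26}, or to approach the $\Omega(f)$ lower bound of~\cite{PPP24}?
\end{question}

\begin{thebibliography}{IEWM23}

\bibitem[Bod96]{Bod96}
H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel. A trivial yet optimal solution to vertex fault tolerant spanners. In \emph{PODC}, 2019.

\bibitem[Bru69]{Bru69}
R.~A. Brualdi. Comments on bases in dependence structures. \emph{Bull. Austral. Math. Soc.}, 1:161--167, 1969.

\bibitem[CT07]{CT07}
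B.~Courcelle and A.~Twigg. Compact forbidden-set routing. In \emph{STACS}, pages 37--48, 2007.

\bibitem[CVZ10]{CVZ10}
C.~Chekuri, J.~Vondr\'ak, and R.~Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. In \emph{FOCS}, pages 575--584, 2010.

\bibitem[DP20]{DP20}
R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.}, 49(6):1363--1396, 2020.

\bibitem[DP21]{DP21}
M.~Dory and M.~Parter. Fault-tolerant labeling and compact routing schemes. In \emph{PODC}, pages 445--455, 2021.

\bibitem[FH21]{FH21}
M.~Freedman and M.~B. Hastings. Building manifolds from quantum codes. \emph{Geom. Funct. Anal.}, 31(4):855--894, 2021.

\bibitem[FR94]{FR94}
M.~F\"urer and B.~Raghavachari. Approximating the minimum-degree Steiner tree to within one of optimal. \emph{J. Algorithms}, 17(3):409--423, 1994.

\bibitem[IEWM23]{IEWM23}
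T.~Izumi, Y.~Emek, T.~Wadayama, and T.~Masuzawa. Deterministic fault-tolerant connectivity labeling scheme. In \emph{PODC}, 2023.

\bibitem[KLM+09]{KLM09}
T.~Kavitha, C.~Liebchen, K.~Mehlhorn, D.~Michail, R.~Rizzi, T.~Ueckerdt, and K.~A. Zweig. Cycle bases in graphs: characterization, algorithms, complexity, and applications. \emph{Computer Science Review}, 3(4):199--243, 2009.

\bibitem[Kna26]{Kna26}
K.~Knauer. Logarithmic basis number of graphs and regular matroids. arXiv:2609.02080, 2026.

\bibitem[KNR92]{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich. Implicit representation of graphs. \emph{SIAM J. Discrete Math.}, 5(4):596--603, 1992.

\bibitem[Lon26]{Lon26}
Y.~Long. Vertex-failure distance oracles and labeling schemes: compact and constant-approximate. arXiv:2610.02016, 2026.

\bibitem[LPS25]{LPS25}
Y.~Long, S.~Pettie, and T.~Saranurak. Connectivity labeling schemes for edge and vertex faults via expander hierarchies. In \emph{SODA}, 2025. Theorem numbers refer to arXiv:2410.18885.

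\bibitem[LPS26]{LPS26}
Y.~Long, S.~Pettie, and T.~Saranurak. Deterministic edge-fault-tolerant connectivity labeling schemes with nearly optimal label size. arXiv:2609.09031, 2026.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki. A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph. \emph{Algorithmica}, 7:583--596, 1992.

\bibitem[PPP24]{PPP24}
M.~Parter, A.~Petruschka, and S.~Pettie. Connectivity labeling and routing with multiple vertex failures. In \emph{STOC}, pages 823--834, 2024.

\bibitem[Riz09]{Riz09}
R.~Rizzi. Minimum weakly fundamental cycle bases are hard to find. \emph{Algorithmica}, 53(3):402--424, 2009.

\end{thebibliography}

\end{document}
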